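\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\var}{\varepsilon}
\newcommand{\bv}{\bm{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dB}{\dot{B}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\dD}{\dot{\Delta}}
\DeclareMathOperator{\dv}{div}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A short proof of the strong relaxation limit and uniform time asymptotics of the Jin-Xin model in the $L^p$ framework}}
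\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Crin-Barat, Shou and Zhang on the diffusively scaled Jin-Xin model in $\R^d$, $d\geq1$: global well-posedness in hybrid $L^p$-$L^2$ Besov spaces, uniformly in the relaxation parameter $\var$, convergence at the rate $\mathcal O(\var)$ to a viscous conservation law, and time decay of the solution and of the error. The solution is obtained by the contraction principle from one linear estimate and one composition estimate, both valid down to $\var=0$. The same linear estimate gives the error bound, and one elementary lemma gives both decay rates. No effective unknown, local theory, compactness argument or time-weighted energy is needed. We also show that, for short times, the decay theorem requires a bound on the initial flux which its original statement omits.
\end{abstract}

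\noindent\textbf{AMS Subject Classification:} 35B25; 35B40; 35L45; 35K55

\section{Introduction}

\subsection{Presentation of the model}
In many models of gas dynamics and kinetic theory, a flux reaches its equilibrium value only after a short delay. Liu \cite{Liu} analysed this mechanism for hyperbolic conservation laws, and Jin and Xin \cite{JX} turned it into a general method of approximation by semilinear systems. In the diffusive scaling, their system is
\begin{equation}\label{JX}
\left\{
\begin{aligned}
&\partial_tu+\dv\bv=0,\\
&\var^2\partial_t\bv+A\nabla u+\bv=f(u),
\end{aligned}
\right.
\qquad t>0,\quad x\in\R^d.
\end{equation}
Here $d,n\geq1$, the unknowns are $u\in\R^n$ and $\bv=(v_1,\dots,v_d)\in(\R^n)^d$, and we write $\dv\bv=\sum_i\partial_iv_i$ and $A\nabla u=(a_1\partial_1u,\dots,a_d\partial_du)$ with constants $a_i>0$. The flux $f:\R^n\to(\R^n)^d$ is smooth, with $f(0)=0$ and $f'(0)=0$. Setting $\var=0$ gives a viscous conservation law together with Darcy's law:
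\begin{equation}\label{VCL}
\partial_tu^*+\dv f(u^*)=\dv A\nabla u^*,\qquad \bv^*=f(u^*)-A\nabla u^*.
\end{equation}

On the line, Jin and Liu \cite{JL} justified this limit near traveling waves. Orive and Zuazua \cite{OZ} studied the large-time behavior through a damped wave equation, and Bianchini \cite{Bi} used the Green function to obtain decay estimates that are uniform in $\var$.

In several dimensions, Crin-Barat and Shou \cite{CS} proved global convergence with a rate in Besov spaces built on $L^2$. Crin-Barat, Shou and Zhang \cite{CSZ} then placed the low frequencies in $L^p$, in the spirit of \cite{CD}, and found uniform decay rates for the solution and the error. Their proof combines effective unknowns with a Lyapunov functional, a scheme also followed in the recent work \cite{ZSL} on the damped Euler system. We know of no other proof of their results. Our purpose is to give a simpler one.

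\subsection{Main results}
The theorems are numbered as in \cite{CSZ}, and the norms are defined in Section \ref{sec2}. Time norms are taken over $\R^+=[0,\infty)$ unless stated otherwise. We begin with an auxiliary statement on the limit equation.

\begin{Thm}\label{Thm0}
Let $1\leq p<\infty$. There is $\eta_0>0$ such that, if $\cX_0^*\triangleq\|u_0^*\|_{\dB^{d/p-1}_{p,1}\cap\dB^{d/p}_{p,1}}\leq\eta_0$, then \eqref{VCL} has a unique solution $u^*\in\cC(\R^+;\dB^{d/p-1}_{p,1}\cap\dB^{d/p}_{p,1})$ with datum $u_0^*$, and
\begin{equation}\label{est0}
\|u^*\|_{\tL^\infty(\dB^{d/p-1}_{p,1}\cap\dB^{d/p}_{p,1})}
+\|u^*\|_{L^1(\dB^{d/p+1}_{p,1}\cap\dB^{d/p+2}_{p,1})}
+\|\bv^*\|_{L^1(\dB^{d/p}_{p,1}\cap\dB^{d/p+1}_{p,1})}\leq C\cX_0^*.
\end{equation}
\end{Thm}

For System \eqref{JX}, fix any $k_0\in\Z$ and separate low from high frequencies at $J=-[\log_2\var]+k_0$. All the constants below are independent of $\var$ and of time.

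\begin{Thm}\label{Thm1}
Let $\var>0$, and let $p\geq1$ satisfy
\begin{equation}\label{p}
\Big|\frac12-\frac1p\Big|\leq\min\Big\{\frac1p,\frac1d\Big\}.
\end{equation}
There is $\eta_1>0$ such that, if $(u_0,\bv_0)\in\mathcal S_h'$ and
\[
\cX_0\triangleq\|u_0\|^\ell_{\dB^{d/p-1}_{p,1}\cap\dB^{d/p}_{p,1}}
+\var^2\|\bv_0\|^\ell_{\dB^{d/p}_{p,1}\cap\dB^{d/p+1}_{p,1}}
+(1+\var)\|(u_0,\var\bv_0)\|^h_{\dB^{d/2}_{2,1}}\leq\eta_1,
\]
then \eqref{JX} has a unique solution with data $(u_0,\bv_0)$ such that $u^\ell\in\cC(\R^+;\dB^{d/p-1}_{p,1})$, $\bv^\ell\in\cC(\R^+;\dB^{d/p}_{p,1})$ and $(u^h,\bv^h)\in\cC(\R^+;\dB^{d/2}_{2,1})$. It satisfies
\begin{equation}\label{est1}
\begin{aligned}
&\|u\|^\ell_{\tL^\infty(\dB^{d/p-1}_{p,1}\cap\dB^{d/p}_{p,1})}
+\|u\|^\ell_{L^1(\dB^{d/p+1}_{p,1}\cap\dB^{d/p+2}_{p,1})}
+\var^2\|\bv\|^\ell_{\tL^\infty(\dB^{d/p}_{p,1}\cap\dB^{d/p+1}_{p,1})}
+\|\bv\|^\ell_{L^1(\dB^{d/p}_{p,1}\cap\dB^{d/p+1}_{p,1})}\\
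&\qquad+(1+\var)\|(u,\var\bv)\|^h_{\tL^\infty(\dB^{d/2}_{2,1})}
+\Big(\frac1\var+\frac1{\var^2}\Big)\|(u,\var\bv)\|^h_{L^1(\dB^{d/2}_{2,1})}\leq C\cX_0.
\end{aligned}
\end{equation}
\end{Thm}

The relaxation limit holds for ill-prepared data. The size of the initial flux is measured by
\[
\cV_0\triangleq\var\|\bv_0^\ell\|_{\dB^{d/p}_{p,1}}.
\]

\begin{Thm}\label{Thm2}
Let $\var>0$, and let $p\geq2$ satisfy \eqref{p}. The solutions of Theorems \ref{Thm0} and \ref{Thm1} obey
\begin{equation}\label{rate}
\|u-u^*\|_{\tL^\infty(\dB^{d/p-1}_{p,1})}+\|\bv-\bv^*\|_{L^1(\dB^{d/p}_{p,1})}
\leq C\|u_0-u_0^*\|_{\dB^{d/p-1}_{p,1}}+C\var(\cV_0+\cX_0+\cX_0^*).
\end{equation}
\end{Thm}

The last theorem gives the decay rates. The additional norm of the data need not be small.

\begin{Thm}\label{Thm3}
Let $0<\var\leq1$, let $p\geq2$ satisfy \eqref{p}, and let $-\frac dp\leq\sigma_1\leq\frac dp-1$. Let $(u,\bv)$ be the solution of Theorem \ref{Thm1} and $u^*$ the solution of \eqref{VCL} with datum $u_0$. Suppose that
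\[
\cD_0\triangleq\|(u_0^\ell,\var\bv_0^\ell)\|_{\dB^{\sigma_1}_{p,\infty}}+\cX_0<\infty.
\]
Then, for every $t>0$,
\begin{align}
\|(u,\var\bv)(t)\|_{\dB^\sigma_{p,1}}&\leq C(\cD_0+\mathbf 1_{t<1}\cV_0)(1+t)^{-\frac12(\sigma-\sigma_1)},
&&\sigma_1<\sigma\leq\tfrac dp,\label{dec1}\\
\|(u-u^*)(t)\|_{\dB^\sigma_{p,1}}&\leq C\var(\cD_0+\mathbf 1_{t<1}\cV_0)(1+t)^{-\frac12(\sigma-\sigma_1)-\frac12},
&&\sigma_1-1<\sigma\leq\tfrac dp-1.\label{dec2}
\end{align}
The term $\cV_0$ may be dropped from the bound on $u$ in \eqref{dec1}. It may be dropped everywhere if $1+t$ is replaced by $t$.
\end{Thm}

\subsection{Comments on the main results}
\begin{enumerate}
\item Condition \eqref{p} is exactly the range of \cite{CSZ}: $1\leq p\leq4$ if $d\leq2$, $\frac65\leq p\leq4$ if $d=3$, and $\frac{2d}{d+2}\leq p\leq\frac{2d}{d-2}$ if $d\geq4$. Theorems \ref{Thm1} and \ref{Thm2} thus contain the original statements in full. The proof gives a little more: $k_0$ is arbitrary, Theorem \ref{Thm2} allows $2<p\leq4$ when $d=1$, and \eqref{dec2} allows $\sigma_1-1<\sigma\leq\sigma_1$.

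\item In \cite{CSZ}, Theorem \ref{Thm3} is stated without $\cV_0$. Our statement gives that one for $t\geq1$. It gives it for all $t>0$ when $\cV_0$ is bounded, which \cite{CSZ} assumes only for the relaxation limit. Conversely, the original estimate with $\sigma=d/p$ and $t\to0$ forces $\cV_0$ to be bounded. We therefore recover the original conclusion for every family of data for which it is true. Subsection \ref{layer} shows that both \eqref{dec1} and \eqref{dec2} fail without $\cV_0$.

\item The auxiliary Theorem \ref{Thm0} is also stated for $p=\infty$ in \cite{CSZ}. We do not treat this endpoint. It plays no role for \eqref{JX}, and there $\bv^*$ may leave $\mathcal S'_h$: for $d=n=1$, $f(u)=u^2$ and $u_0^*=\eta\cos x$, it is periodic with positive mean.

\item The proof in \cite{CSZ} uses two effective unknowns, two hybrid composition lemmas, a hybrid product law, a local theory by regularization and compactness, a separate treatment of \eqref{VCL}, and three time-weighted estimates. Proposition \ref{linear} and Lemmas \ref{nash} and \ref{comp} take their place. From the literature we use only textbook facts on Besov spaces, namely Bernstein's inequalities and Lemma \ref{classical}.
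\end{enumerate}

\subsection{Strategies of proofs}
\subsubsection{Spectral behavior and global existence}
Eliminating $\bv$ from \eqref{JX} gives, as in \cite{OZ}, the damped wave equation
\begin{equation}\label{wave}
\var^2\partial_t^2u+\partial_tu-\dv A\nabla u=-\dv f(u).
\end{equation}
Its $j$-th dyadic block decays at the rate $\mu_j^2$, where $\mu_j\sim\min\{2^j,\var^{-1}\}$. Propagator bounds of this kind are classical; see \cite{IIOW} and, for a singular limit, \cite{IM}. We obtain them without computing eigenvalues, from the usual energy of \eqref{wave} (cf.\ \cite{BNP,Ha}) and the fact that differentiating the symbol amounts to a convolution in time.

We count derivatives with $\mu_j$ instead of $2^j$. This absorbs all the powers of $\var$ in \eqref{est1}, and the nonlinear analysis reduces to the inequality
\[
\|f(u)\|_{(s)}\lesssim\|u\|_{(-1)}\|u\|_{(s+1)},\qquad s=0,1.
\]
Its proof uses Meyer's telescoping series \cite{Me} with the same H\"older exponents as \cite{CSZ}. Applied to a difference quotient of $f$, it also gives the Lipschitz bound needed for a contraction.

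\subsubsection{Relaxation limit}
In \cite{CS,CSZ}, the solution of \eqref{JX} is inserted into \eqref{VCL}, and the defect is an effective unknown that needs its own analysis. We go the other way, as in the modulated energy method of \cite{BNP}. The pair $(u^*,\bv^*)$ solves \eqref{JX} up to the source $\var^2\partial_t\bv^*$, whose low frequencies are already controlled by \eqref{est0}.

\subsubsection{Large-time asymptotics}
Deducing decay from dissipation and a bounded lower norm is Nash's idea \cite{Na}, adapted to negative Sobolev and Besov norms in \cite{GW,XX}. The choice of $\dB^{\sigma_1-1}_{p,\infty}$ as the lower norm of the error is due to \cite{CSZ}. We use an integrated form of Nash's argument which compares the times $t$ and $2t$. The dissipation it requires comes from the estimates behind Theorems \ref{Thm1} and \ref{Thm2}, started at time $t$.

\subsection{Outline of the paper}
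Section \ref{sec2} fixes the notation. Theorems \ref{Thm0} and \ref{Thm1} are proved together in Section \ref{sec3}, Theorem \ref{Thm2} in Section \ref{sec4}, and Theorem \ref{Thm3} in Section \ref{sec5}. The appendix contains the product and composition estimates.

\section{Preliminaries}\label{sec2}

\noindent\textbf{Notations.} The constants $C$, $c$ and those implicit in $\lesssim$ and $\sim$ may depend on $d,n,p,k_0,A,f$ and on the regularity indices, but never on $\var$, $j$, time or the data. The numbers $\eta_0,\eta_1$ will be decreased finitely many times, depending only on $d,n,p,k_0,A,f$.

\medskip
Let $\dD_j$ and $\dot S_j$ be the homogeneous Littlewood-Paley operators of \cite[Chapter 2]{BCD}, and let $\mathcal S_h'$ consist of the tempered distributions $g$ with $\|\dot S_jg\|_{L^\infty}\to0$ as $j\to-\infty$. The Besov and Chemin-Lerner norms on $\mathcal S_h'$ are
\[
\|g\|_{\dB^s_{p,r}}=\big\|\big(2^{js}\|\dD_jg\|_{L^p}\big)_j\big\|_{\ell^r},\qquad
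\|g\|_{\tL^\alpha(\dB^s_{p,r})}=\big\|\big(2^{js}\|\dD_jg\|_{L^\alpha(L^p)}\big)_j\big\|_{\ell^r}.
\]
A superscript $\ell$ on a norm restricts it to $j\leq J$, and a superscript $h$ to $j\geq J-1$. We set $g^\ell=\dot S_Jg$ and $g^h=g-g^\ell$, so that $\dD_jg^\ell=\dD_jg$ for $j\leq J-2$. These are the conventions of \cite{CSZ}.

We regard \eqref{VCL} as the case $\var=0$, $J=+\infty$ of \eqref{JX}, with no datum for $\bv$. A star marks the quantities attached to this case. For every $\var\geq0$, put
\begin{gather*}
\mu_j=2^{\min\{j,J\}},\qquad
|g|_j=\mathbf 1_{j\leq J}\,2^{\frac{jd}p}\|\dD_jg\|_{L^p}+\mathbf 1_{j\geq J-1}\,2^{\frac{jd}2}\|\dD_jg\|_{L^2},\qquad
\|g\|_{(s)}=\sum_{j\in\Z}\mu_j^s|g|_j.
\end{gather*}
Then $\var\mu_j\lesssim1$ for all $j$, and $\var\mu_j\sim1$ for $j\geq J-1$. By Bernstein's inequality,
\begin{equation}\label{bern}
\|\dD_jg\|_{L^q}\lesssim2^{-\frac{jd}q}|g|_j\quad\text{for }q\geq\max\{p,2\},\qquad\text{and so}\qquad\|g\|_{L^\infty}\lesssim\|g\|_{(0)}.
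\end{equation}
To a pair $(u,\bv)$ and a time interval $I$ we attach
\begin{gather*}
e_j(t)=|u(t)|_j+\var^2\mu_j|\bv(t)|_j,\qquad \cE(t)=\sum_je_j(t),\\
N_j(I)=\|e_j\|_{L^\infty(I)}+\mu_j\|e_j\|_{L^2(I)}+\mu_j^2\|e_j\|_{L^1(I)}+\mu_j\int_I|\bv|_j\,dt,\qquad
\cX=\sum_j(1+\mu_j^{-1})N_j(\R^+).
\end{gather*}
Comparing weights, we see that $\cX_0\sim\sum_j(1+\mu_j^{-1})e_j(0)$ and that $C\cX$ bounds the left-hand side of \eqref{est1}. For $\var=0$, the same holds with $\cX_0^*$ and \eqref{est0}. Both estimates therefore reduce to $\cX\lesssim\cX_0$.

\section{Uniform a priori estimates and global well-posedness}\label{sec3}

Our basic estimate concerns the linear system
\begin{equation}\label{lin}
\partial_tu+\dv\bv=0,\qquad\var^2\partial_t\bv+A\nabla u+\bv=F.
\end{equation}

\begin{Prop}\label{linear}
Let $\var\geq0$ and $1\leq p<\infty$. If $(u,\bv)$ solves \eqref{lin} on an interval $I$ with initial time $t_0$, then
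\begin{equation}\label{block}
N_j(I)\lesssim e_j(t_0)+\mu_j\int_I|F|_j\,dt,\qquad j\in\Z.
\end{equation}
\end{Prop}

We take $t_0=0$ and, until the end of Subsection \ref{high}, write $(u,\bv,F)$ for $\dD_j(u,\bv,F)$. Since $\var\mu_j\lesssim1$ and $\|e_j\|_{L^2}^2\leq\|e_j\|_{L^\infty}\|e_j\|_{L^1}$, it suffices to prove
\begin{equation}\label{goal}
\|(u,\var^2\mu_j\bv)\|_{L^\infty(I;L^q)}+\|(\mu_j^2u,\mu_j\bv)\|_{L^1(I;L^q)}
\lesssim\|(u_0,\var^2\mu_j\bv_0)\|_{L^q}+\mu_j\|F\|_{L^1(I;L^q)}
\end{equation}
for $q=p$ when $j\leq J$, and for $q=2$ when $j\geq J-1$.

Derivatives act boundedly on functions with spectrum in a fixed annulus. Hence \eqref{lin} is now a linear ordinary differential equation (for $u$ alone if $\var=0$), with exactly one solution for given data. Eliminating $\bv$ as in \eqref{wave}, we find
\begin{equation}\label{duhamel}
u(t)=M(t)u_0-\var^2K(t)\dv\bv_0-\int_0^tK(t-\tau)\dv F(\tau)\,d\tau.
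\end{equation}
The Fourier multipliers $M,K$ are functions of $t$ and $\rho=\sum_ia_i\xi_i^2$. If $\var=0$, then $M=K=e^{-\rho t}$. If $\var>0$, they are the solutions of
\begin{equation}\label{ode}
\var^2y''+y'+\rho y=0,\qquad (M,M')(0)=(1,0),\qquad (K,\var^2K')(0)=(0,1),
\end{equation}
so that $M'=-\rho K$ and $\var^2K'=M-K$. Set $\omega=\min\{\rho,\var^{-2}\}$ and $H=M^2+(M-K)^2+2\var^2\rho K^2$. Then $H(0)=2$ and, because $M^2\leq2K^2+2(M-K)^2$,
\[
H'=-2\rho K^2-2\var^{-2}(M-K)^2\leq-\tfrac12\omega H.
\]
Consequently, for all $\var\geq0$,
\begin{equation}\label{symbol}
|M|+(1+\var\sqrt\rho)|K|\lesssim e^{-\omega t/4},\qquad\text{where }\omega\sim\mu_j^2\text{ for }|\xi|\sim2^j.
\end{equation}
In each regime we shall deduce that
\begin{equation}\label{ubound}
\|u(t)\|_{L^q}\lesssim e^{-c\mu_j^2t}\|(u_0,\var^2\mu_j\bv_0)\|_{L^q}+\mu_j\int_0^te^{-c\mu_j^2(t-\tau)}\|F(\tau)\|_{L^q}\,d\tau.
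\end{equation}
By Young's inequality, this gives the bounds on $u$ in \eqref{goal}.

\subsection{Low-frequency analysis}
Let $j\leq J$ and $|\xi|\sim2^j$, so that $\omega\sim\rho\sim4^j$. Differentiate \eqref{ode} $l\geq1$ times in $\rho$. The data do not depend on $\rho$, so
\[
\partial_\rho^ly(t)=-l\int_0^tK(t-\tau)\,\partial_\rho^{l-1}y(\tau)\,d\tau,\qquad y\in\{M,K\}.
\]
By \eqref{symbol} and induction, $|\partial_\rho^ly|\leq C_lt^le^{-\omega t/4}$. Hence $|\partial_\xi^\beta y|\leq C_\beta2^{-j|\beta|}e^{-c4^jt}$ for every multi-index $\beta$. After a smooth cut-off to $|\xi|\sim2^j$, integration by parts bounds the kernel of $y$ by $Ce^{-c4^jt}2^{jd}(1+2^j|x|)^{-d-1}$. So \eqref{duhamel} gives \eqref{ubound} with $q=p$. The second equation of \eqref{lin} then yields
\[
\var^2\|\bv\|_{L^\infty(I;L^p)}+\|\bv\|_{L^1(I;L^p)}\lesssim\var^2\|\bv_0\|_{L^p}+\|F\|_{L^1(I;L^p)}+2^j\|u\|_{L^1(I;L^p)}.
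\]
Multiplying by $\mu_j=2^j$ completes \eqref{goal}.

\subsection{High-frequency analysis}\label{high}
Let $j\geq J-1$, so that $\var>0$ and $\mu_j\sim\var^{-1}$. By \eqref{symbol}, $|\xi||K|\lesssim\mu_je^{-c\mu_j^2t}$, and Plancherel's theorem gives \eqref{ubound} with $q=2$. For $\bv$, we use the energy identity of \eqref{lin},
\begin{equation}\label{energy}
\frac12\partial_t\big(|u|^2+\var^2|\bv|_A^2\big)+\sum_i\partial_i(u\cdot v_i)+|\bv|_A^2=\sum_i\frac{F_i\cdot v_i}{a_i},
\qquad|\bv|_A^2\triangleq\sum_i\frac{|v_i|^2}{a_i}.
\end{equation}
Let $h^2=\int(|u|^2+\var^2|\bv|_A^2)\,dx$. Integrate \eqref{energy} in $x$, add $\var^{-2}\|u\|_{L^2}^2$ to both sides and divide by $h$. This gives $h'+\var^{-2}h\lesssim\var^{-1}\|F\|_{L^2}+\var^{-2}\|u\|_{L^2}$ almost everywhere, whence
\[
\|h\|_{L^\infty(I)}+\var^{-2}\|h\|_{L^1(I)}\lesssim h(0)+\var^{-1}\|F\|_{L^1(I;L^2)}+\var^{-2}\|u\|_{L^1(I;L^2)}.
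\]
The last term has already been bounded. This proves \eqref{goal} and Proposition \ref{linear}.\qed

\subsection{Proof of global existence and uniqueness}
\noindent\textbf{\emph{Proof of Theorems \ref{Thm0} and \ref{Thm1}.}} Let $\var\geq0$, and set
\[
\|w\|_\X=\sup_{t\geq0}\big(\|w\|_{(-1)}+\|w\|_{(0)}\big)+\int_0^\infty\big(\|w\|_{(1)}+\|w\|_{(2)}\big)dt,\qquad
\|F\|_\F=\int_0^\infty\big(\|F\|_{(0)}+\|F\|_{(1)}\big)dt.
\]
Let $\X$ be the Banach space of maps $w:\R^+\to\mathcal S_h'$ that are continuous for $\|\cdot\|_{(-1)}+\|\cdot\|_{(0)}$ and have $\|w\|_\X<\infty$.

\medskip\noindent\underline{Step 1: The nonlinear term.}
If $\|w\|_\X,\|\tilde w\|_\X\leq R\leq1$, then
\begin{equation}\label{nonlin}
\|f(w)\|_\F\lesssim R^2,\qquad\|f(\tilde w)-f(w)\|_\F\lesssim R\|\tilde w-w\|_\X.
\end{equation}
The first bound is Lemma \ref{comp}, integrated in time. For the second, assume $\tilde w\neq w$ and write $\tilde w=w+\lambda z$ with $\|z\|_\X=R$ and $0<\lambda\leq2$. Then
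\[
f(\tilde w)-f(w)=\lambda G_\lambda(w,z),\qquad G_\lambda(w,z)=\int_0^1f'(w+\tau\lambda z)z\,d\tau.
\]
As a function on $\R^{2n}$, $G_\lambda$ vanishes at the origin together with its gradient, and its derivatives are locally bounded uniformly in $\lambda$. The same lemma therefore gives $\lambda\|G_\lambda(w,z)\|_\F\lesssim\lambda R^2=R\|\tilde w-w\|_\X$.

\medskip\noindent\underline{Step 2: The fixed point.}
For $w$ as above, solve \eqref{lin} block by block, with data $(u_0,\bv_0)$ and $F=f(w)$. Multiplying \eqref{block} by $1+\mu_j^{-1}$ and summing, we get
\[
\|u\|_\X\leq\cX\leq C_1\big(\cX_0+\|f(w)\|_\F\big).
\]
The blocks of $(u,\var^2\bv)$ are continuous in time, and $\cX$ controls the sum of their suprema. Their series thus defines a solution of \eqref{lin} with $u\in\X$ and with $\var^2\bv$ continuous for $\|\cdot\|_{(0)}$. Differences of such solutions obey the same linear bound with zero data.

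Take $R=2C_1\cX_0$. If $\cX_0$ is small, \eqref{nonlin} shows that $w\mapsto u$ is a contraction of the closed ball of radius $R$ in $\X$. Its fixed point solves \eqref{JX}, has the required continuity, and satisfies $\cX\lesssim\cX_0$. The Picard iterates starting from $0$ satisfy the same bound and converge in the norm $\cX$.

\medskip\noindent\underline{Step 3: Uniqueness.}
In the classes of the two theorems, $(u,\var\bv)$ belongs to $\cC([0,T];L^\infty)$ for every $T$. The difference $(U,\bm V)$ of two such solutions with the same data solves \eqref{lin} with zero data and $|F|\leq L|U|$ on $[0,T]$, for some $L<\infty$. Mollify in $x$, integrate \eqref{energy} against $e^{-|x|}$, and absorb $\bm V$ by Young's inequality. After removing the mollifier,
\[
\int e^{-|x|}|U(t)|^2dx\lesssim\int_0^t\!\!\int e^{-|x|}\big(|U|^2+|F|^2\big)dx\,d\tau\leq(1+L^2)\int_0^t\!\!\int e^{-|x|}|U|^2dx\,d\tau.
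\]
Gr\"onwall's lemma gives $U=0$, and the second equation of \eqref{lin} gives $\bm V=0$.\qed

\medskip
We shall also start the estimate at a later time $t$. By \eqref{block} and Lemma \ref{comp} with $s=1$, the finite sum $\sum_jN_j([t,\infty))$ is at most $C\cE(t)+C\cX_0\int_t^\infty\|u\|_{(2)}\,d\tau$. The last term is absorbed, and so, for all $\var\geq0$,
\begin{equation}\label{restart}
\sum_jN_j([t,\infty))\lesssim\cE(t),\qquad t\geq0.
\end{equation}

\section{Strong relaxation limit}\label{sec4}

From now on $p\geq2$. We write $B=\dB^{d/p}_{p,1}$ and $(\delta u,\delta\bv)=(u-u^*,\bv-\bv^*)$. By \eqref{bern} and $\mu_j\leq2^j$,
\begin{equation}\label{smallB}
\|u\|_{\tL^\infty(\dB^{d/p-1}_{p,1}\cap B)}+\|u\|_{\tL^2(B)}+\|\bv\|_{L^1(B)}\lesssim\cX\lesssim\cX_0.
\end{equation}
The same holds for the Picard iterates, and for $(u^*,\bv^*)$ with $\cX_0^*$. We estimate the error in two spaces at once, the second being needed in Section \ref{sec5}.

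\begin{Prop}\label{error}
Let $0<\var\leq1$. Let $Y=\dB^s_{p,r}$ be either $B$ or $\dB^{\sigma_1}_{p,\infty}$ with $-\frac dp\leq\sigma_1\leq\frac dp-1$, and put $Y^\pm=\dB^{s\pm1}_{p,r}$. Assume $\delta u\in\tL^\infty(Y)$. Then for $t\geq0$, with time norms taken over $[t,\infty)$,
\begin{equation}\label{errY}
\begin{aligned}
&\|\delta u\|_{\tL^\infty(Y^-)}+\|\delta u\|_{\tL^2(Y)}+\|\delta\bv\|_{\tL^1(Y)}\\
&\qquad\lesssim\|\delta u(t)\|_{Y^-}+\var\Big(\var\|\bv^\ell(t)\|_Y+\|u^*(t)\|_Y+\|\bv^*\|_{\tL^1(Y^+)}+\cE(t)+\cE^*(t)\Big).
\end{aligned}
\end{equation}
\end{Prop}

\begin{proof}
We work on $I=[t,T]$, where $\|\delta u\|_{\tL^2(Y)}$ is finite, and let $T\to\infty$ at the end.

For $j\geq J-1$ we estimate the two solutions separately. Here $2^{j(s-d/p)}\lesssim1$ and $2^{-j}\leq\mu_j^{-1}\lesssim\var$. So the $j$-th block contributes at most $C\var(N_j(I)+N_j^*(I))$ to the left-hand side. By \eqref{restart}, these contributions add up to at most $C\var(\cE(t)+\cE^*(t))$.

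For $j\leq J-2$ we use that $(\delta u,\delta\bv)$ solves \eqref{lin} with
\[
F=f(u)-f(u^*)-\var^2\partial_t\bv^*,\qquad\partial_t\bv^*=A\nabla\dv\bv^*-f'(u^*)\dv\bv^*.
\]
The chain rule applies because $\partial_tu^*=-\dv\bv^*\in L^1(B)$. Multiply \eqref{block} by $2^{j(s-d/p-1)}$, take the $\ell^r$ norm, and use $\var2^j\lesssim1$ and Darcy's law. The contribution of these blocks is bounded by a constant times
\begin{align*}
&\|\delta u(t)\|_{Y^-}+\var^2\|\bv^\ell(t)\|_Y+\var\|u^*(t)\|_Y+\var\|\bv^*\|_{\tL^1(Y^+)}\\
&\qquad+\var^2\|f(u^*(t))\|_Y+\var^2\|f'(u^*)\dv\bv^*\|_{\tL^1(Y)}+\|f(u)-f(u^*)\|_{\tL^1(Y)}.
\end{align*}
Write $f(b)-f(a)=\int_0^1f'(a+\tau(b-a))\,d\tau\,(b-a)$. Since $f(0)=0$ and $f'(0)=0$, Lemma \ref{classical} and \eqref{smallB} give
\begin{gather*}
\|f(u^*(t))\|_Y\lesssim\|u^*(t)\|_Y,\qquad\|f'(u^*)\dv\bv^*\|_{\tL^1(Y)}\lesssim\|\bv^*\|_{\tL^1(Y^+)},\\
\|f(u)-f(u^*)\|_{\tL^1(Y)}\lesssim\|(u,u^*)\|_{\tL^2(B)}\|\delta u\|_{\tL^2(Y)}\lesssim(\eta_0+\eta_1)\|\delta u\|_{\tL^2(Y)}.
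\end{gather*}
The last term is absorbed by the left-hand side of \eqref{errY}.
\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{Thm2}.}}
If $\var>1$, then \eqref{rate} follows from \eqref{smallB}. If $\var\leq1$, take $Y=B$. By \eqref{restart}, the norms of $u^*$ and $\bv^*$ in \eqref{errY} are at most $C\cE^*(t)$. Hence, on $[t,\infty)$,
\begin{equation}\label{errB}
\|\delta u\|_{\tL^\infty(\dB^{d/p-1}_{p,1})}+\|\delta u\|_{\tL^2(B)}+\|\delta\bv\|_{L^1(B)}
\lesssim\|\delta u(t)\|_{\dB^{d/p-1}_{p,1}}+\var\big(\var\|\bv^\ell(t)\|_B+\cE(t)+\cE^*(t)\big).
\end{equation}
The choice $t=0$ gives \eqref{rate}.\qed

\section{Uniform time asymptotics}\label{sec5}

We work under the hypotheses of Theorem \ref{Thm3}, with $Y=\dB^{\sigma_1}_{p,\infty}$ and $\gamma=\frac dp-\sigma_1\geq1$. Since $u_0^*=u_0$, \eqref{bern} gives $\cX_0^*\lesssim\cX_0$, so $u^*$ exists if $\eta_1$ is small.

\subsection{Time-decay of the solution}
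We first propagate the lower norm.

\begin{Lemma}\label{lower}
For all $j\in\Z$, we have $N_j(\R^+)\lesssim\cD_0\mu_j^\gamma$ and $N_j^*(\R^+)\lesssim\cD_02^{j\gamma}$.
\end{Lemma}

\begin{proof}
The data satisfy $e_j(0)\lesssim\cD_0\mu_j^\gamma$. This follows from the definition of $\cD_0$ if $j\leq J-2$, and from $\mu_j\gtrsim1$ otherwise. Hence also $e_j^*(0)\lesssim\cD_02^{j\gamma}$, and the argument below covers $\var=0$ as well.

Let $\Theta_m$ be the value of $\sup_j\mu_j^{-\gamma}N_j(\R^+)$ for the $m$-th Picard iterate $(u^m,\bv^m)$, with $\Theta_0=0$. As $2^{j(1-\gamma)}\leq\mu_j^{1-\gamma}$, we have $\|\nabla u^m\|_{\tL^2(Y)}\lesssim\Theta_m$. Lemma \ref{classical} and \eqref{smallB} give
\[
\|\nabla f(u^m)\|_{\tL^1(Y)}\lesssim\|u^m\|_{\tL^2(B)}\|\nabla u^m\|_{\tL^2(Y)}\lesssim\cX_0\Theta_m.
\]
(To justify the chain rule, apply it to $\dot S_ku^m$ and let $k\to\infty$ by Fatou's lemma.) For the next iterate, use \eqref{block} when $j\leq J-2$, and $\mu_j^{-\gamma}N_j\lesssim\cX\lesssim\cX_0$ when $j\geq J-1$. We obtain
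\[
\Theta_{m+1}\leq C\cD_0+C\cX_0\Theta_m\leq C\cD_0+\tfrac12\Theta_m.
\]
Thus $\Theta_m\leq2C\cD_0$ for all $m$, and we let $m\to\infty$.
\end{proof}

Both decay rates come from the next lemma.

\begin{Lemma}\label{nash}
Let $\gamma,\Lambda,C_0,\lambda_j>0$. Let $b_j\geq0$ be continuous functions on $\R^+$ with bounded sum $y=\sum_jb_j$. Suppose that, for all $t,R>0$,
\begin{equation}\label{nashhyp}
\sum_{\lambda_j\leq R}b_j(t)\leq\Lambda R^\gamma,\qquad
\sup_{\tau\geq t}y(\tau)+\sum_j\lambda_j\|b_j\|_{L^2(t,\infty)}\leq C_0y(t)+\Lambda t^{-\gamma/2}.
\end{equation}
Then $y(t)\leq C\Lambda t^{-\gamma/2}$, where $C$ depends only on $C_0$ and $\gamma$.
\end{Lemma}

\begin{proof}
For $\tau\in[t,2t]$ we have $y(2t)\leq C_0y(\tau)+\Lambda t^{-\gamma/2}$. Average in $\tau$, and apply the Cauchy-Schwarz inequality to the terms with $\lambda_j>R$:
\[
y(2t)\leq C_0\Lambda R^\gamma+\frac{C_0}{R\sqrt t}\big(C_0y(t)+\Lambda t^{-\gamma/2}\big)+\Lambda t^{-\gamma/2}.
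\]
Choose $R=2^{1+\gamma/2}C_0^2/\sqrt t$. Then $z(t)=t^{\gamma/2}y(t)$ satisfies $z(2t)\leq\frac12z(t)+C\Lambda$. Its supremum over any interval $(0,T]$ is finite, and hence at most $2C\Lambda$.
\end{proof}

\noindent\textbf{\emph{Proof of \eqref{dec1}.}}
Apply Lemma \ref{nash} with $b_j=e_j$, $\lambda_j=\mu_j$ and $\Lambda=C\cD_0$. The second hypothesis follows from \eqref{restart}. The first follows from Lemma \ref{lower} if $R<2^J$, and from $\cE\lesssim\cX_0$ if $R\geq2^J\gtrsim1$. The same applies to $u^*$. Since also $\cE+\cE^*\lesssim\cX_0$, we get
\begin{equation}\label{Edecay}
\cE(t)+\cE^*(t)\lesssim\cD_0(1+t)^{-\gamma/2}.
\end{equation}
By \eqref{bern}, Lemma \ref{lower} and \eqref{Edecay}, the function $g=(u,\var\bv^h)$ satisfies
\begin{equation}\label{two}
\|g(t)\|_Y\lesssim\cD_0,\qquad\|g(t)\|_B\lesssim\cD_0(1+t)^{-\gamma/2}.
\end{equation}
It remains to estimate
\[
\var\bv^\ell(t)=e^{-t/\var^2}\var\bv_0^\ell+\frac1{\var^2}\int_0^te^{-(t-\tau)/\var^2}\,\var\big(f(u)-A\nabla u\big)^\ell(\tau)\,d\tau.
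\]
By Lemma \ref{classical} and $\var2^J\sim1$, the norm of $\var(f(u)-A\nabla u)^\ell$ in $Y$ or $B$ is controlled by that of $u$. The integral term therefore satisfies \eqref{two}, because $\var\leq1$ and $1+t\leq(1+\tau)(1+t-\tau)$. The first term has norm at most $\cD_0$ in $Y$. Its norm in $B$ is
\[
e^{-t/\var^2}\cV_0\lesssim e^{-t/\var^2}\var^{-\gamma}\cD_0\lesssim\cD_0t^{-\gamma/2}.
\]
Altogether,
\begin{equation}\label{Q}
\|(u,\var\bv)(t)\|_Y\lesssim\cD_0,\qquad
\|(u,\var\bv^\ell,\var\bv^h)(t)\|_B\lesssim Q(t)\triangleq\min\{\cD_0+\cV_0,\ \cD_0t^{-\gamma/2}\}.
\end{equation}
Interpolation gives $\|(u,\var\bv)(t)\|_{\dB^\sigma_{p,1}}\lesssim\cD_0^{1-\theta}Q(t)^\theta$ with $\theta=(\sigma-\sigma_1)/\gamma\in(0,1]$. This proves \eqref{dec1} and its variant with $t$ in place of $1+t$. For $u$ alone, we interpolate \eqref{two} instead.\qed

\subsection{Enhanced decay of the difference}
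\noindent\textbf{\emph{Proof of \eqref{dec2}.}}
Lemma \ref{lower} gives $\|(u,u^*)\|_{\tL^\infty(Y)}+\|\bv^*\|_{\tL^1(Y^+)}\lesssim\cD_0$. As $\delta u(0)=0$, Proposition \ref{error} with $t=0$ yields
\begin{equation}\label{errlow}
\|\delta u\|_{\tL^\infty(\dB^{\sigma_1-1}_{p,\infty})}\lesssim\var\cD_0.
\end{equation}
Now apply Lemma \ref{nash} with
\[
b_j=2^{j(\frac dp-1)}\|\dD_j\delta u\|_{L^p},\qquad\lambda_j=2^j,\qquad\Lambda=C\var\cD_0.
\]
The first hypothesis follows from \eqref{errlow}. The second is \eqref{errB}, whose last term is at most $C\var\cD_0t^{-\gamma/2}$ by \eqref{Edecay} and \eqref{Q}. The conclusion and \eqref{rate} give
\[
\|\delta u(t)\|_{\dB^{d/p-1}_{p,1}}\lesssim\var Q(t).
\]
Interpolating with \eqref{errlow}, we find $\|\delta u(t)\|_{\dB^\sigma_{p,1}}\lesssim\var\cD_0^{1-\theta}Q(t)^\theta$ with $\theta=(\sigma-\sigma_1+1)/\gamma\in(0,1]$. This proves \eqref{dec2} and its variant, and completes the proof of Theorem \ref{Thm3}.\qed

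\subsection{The initial layer}\label{layer}
The following example shows that $\cV_0$ cannot be removed. Take $f=0$ and $u_0=0$, so that $u^*=0$. Fix a field $\psi$ with $\widehat\psi\in C_c^\infty(\R^d\setminus\{0\})$ and $\dv\psi\neq0$, and set
\[
\var=\lambda^{-\gamma-2},\qquad\bv_0(x)=\var^{-1}\lambda^\gamma\psi(\lambda x),\qquad\lambda\to\infty.
\]
For large $\lambda$ the data have no high frequencies, $\cX_0\sim\lambda^{-1}$ and $\cD_0\sim1$. However, $\|\var\bv_0\|_{\dB^\sigma_{p,1}}\sim\lambda^{\sigma-\sigma_1}\to\infty$. By continuity in time, \eqref{dec1} without $\cV_0$ fails for small $t>0$.

Next, \eqref{duhamel} gives $u(\var^2)=-\var^2K(\var^2)\dv\bv_0$. Rescaling time in \eqref{ode} shows that $K(\var^2)$ is a fixed smooth function of $\var^2\rho$, equal to $1-e^{-1}$ at the origin. Since $\var\lambda\to0$, it follows that $\|u(\var^2)\|_{\dB^\sigma_{p,1}}\sim\var\lambda^{\sigma-\sigma_1+1}$. So \eqref{dec2} without $\cV_0$ fails too.

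\appendix
\section{Appendix}

\subsection{Classical tools in Besov spaces}
The following facts can be found in \cite[Proposition 2.22, Theorems 2.47, 2.52 and 2.61, and Section 2.6.3]{BCD}. They are used only in Sections \ref{sec4} and \ref{sec5}.

\begin{Lemma}\label{classical}
Let $2\leq p<\infty$, let $B$ and $Y$ be as in Proposition \ref{error}, and let $\alpha,\alpha_1,\alpha_2\in[1,\infty]$ satisfy $\frac1\alpha=\frac1{\alpha_1}+\frac1{\alpha_2}$.
\begin{enumerate}
\item[(i)] $\|gh\|_{\tL^\alpha(Y)}\lesssim\|g\|_{\tL^{\alpha_1}(B)}\|h\|_{\tL^{\alpha_2}(Y)}$.
\item[(ii)] If $G$ is smooth, $G(0)=0$ and $\|w\|_{L^\infty_{t,x}}\lesssim1$, then $\|G(w)\|_{\tL^\alpha(B)}\lesssim\|w\|_{\tL^\alpha(B)}$.
\item[(iii)] If $s_0<s_1$ and $0<\theta<1$, then $\|g\|_{\dB^{(1-\theta)s_0+\theta s_1}_{p,1}}\lesssim\|g\|_{\dB^{s_0}_{p,\infty}}^{1-\theta}\|g\|_{\dB^{s_1}_{p,\infty}}^\theta$.
\end{enumerate}
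Estimates {\rm(i)} and {\rm(ii)} hold on any time interval, and also at a fixed time.
\end{Lemma}

The constant in (i) is independent of $\sigma_1$, including the endpoint $\sigma_1=-d/p$. Indeed, Bony's decomposition and Bernstein's inequality from $L^{p/2}$ to $L^p$ bound $\|\dD_j(gh)\|_{L^p}$ by a constant times
\[
\sum_{|k-j|\leq4}\Big(\|g\|_{L^\infty}\|\dD_kh\|_{L^p}+\|\dD_kg\|_{L^p}\sum_{i\leq k}2^{\frac{id}p}\|\dD_ih\|_{L^p}\Big)
+2^{\frac{jd}p}\sum_{\substack{k\geq j-4\\|i-k|\leq1}}\|\dD_kg\|_{L^p}\|\dD_ih\|_{L^p}.
\]
After H\"older's inequality in time, the sum over $i\leq k$ is dominated by a geometric series with ratio $2^{\sigma_1-d/p}\leq\frac12$. In the last sum one only needs $2^{(j-k)(\sigma_1+d/p)}\lesssim1$.

\subsection{A composition estimate in hybrid Besov spaces}

\begin{Lemma}\label{comp}
Let $\var\geq0$ and $1\leq p<\infty$, and assume \eqref{p} if $\var>0$. Let $G$ be a smooth map between Euclidean spaces with $G(0)=0$ and $G'(0)=0$. If $w\in\mathcal S_h'$ and $\|w\|_{(0)}\leq2$, then $G(w)\in\mathcal S_h'$ and
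\[
\|G(w)\|_{(s)}\lesssim\|w\|_{(-1)}\|w\|_{(s+1)},\qquad s=0,1.
\]
The constant depends on $G$ only through bounds for finitely many derivatives on a fixed ball.
\end{Lemma}

\begin{proof}
By \eqref{bern}, $w$ is the uniformly convergent sum of its blocks, each of which vanishes at infinity. So $G(w)$ vanishes at infinity and lies in $\mathcal S'_h$. Moreover $G(w)=\sum_kg_k$ uniformly, where
\[
g_k=G(\dot S_{k+1}w)-G(\dot S_kw)=\int_0^1G'(w_{k,\tau})\,d\tau\ \dD_kw,\qquad w_{k,\tau}=\dot S_kw+\tau\dD_kw.
\]
It suffices to prove that
\begin{equation}\label{piece}
\|g_k\|_{(s)}\lesssim\mu_k^sc_k,\qquad c_k\triangleq\mu_k|w|_k\|w\|_{(-1)}.
\end{equation}

Define $p_*$ by $\frac1{p_*}=|\frac12-\frac1p|$. Condition \eqref{p} says that $p_*\geq\max\{p,2,d\}$. Let $\nu=\infty$ or, if $\var>0$, $\nu\in\{p_*,\infty\}$. Since $\mu_i\leq2^i$ is nondecreasing in $i$ and $d/\nu\leq1$, \eqref{bern} gives
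\[
\|w_{k,\tau}\|_{L^\nu}\lesssim\sum_{i\leq k}\mu_i^{-d/\nu}|w|_i\leq\mu_k^{1-d/\nu}\|w\|_{(-1)}.
\]
The function $w_{k,\tau}$ is bounded by a constant and has spectrum in $\{|\xi|\lesssim2^k\}$. The chain rule, Bernstein's inequality and $G'(0)=0$ therefore give $\|\nabla^l(G'(w_{k,\tau}))\|_{L^\nu}\lesssim2^{kl}\|w_{k,\tau}\|_{L^\nu}$ for $0\leq l\leq d+2$. By Leibniz's rule and H\"older's inequality,
\begin{equation}\label{holder}
\|\nabla^lg_k\|_{L^q}\lesssim2^{kl}\mu_k^{1-d/\nu}\|w\|_{(-1)}\|\dD_kw\|_{L^{\tilde q}},\qquad\frac1q=\frac1\nu+\frac1{\tilde q}.
\end{equation}
We claim that
\begin{equation}\label{atom}
\|\nabla^lg_k\|_{L^q}\lesssim2^{k(l-d/q)}c_k
\end{equation}
for $q=p$ and $k\leq J$, and, if $\var>0$, for $q=2$ and all $k$. Whenever $|w|_k$ contains the $L^q$ norm of $\dD_kw$, this is \eqref{holder} with $\nu=\infty$. If $\var>0$, we may also take $\tilde q=\max\{p,2\}$ in \eqref{holder}, and \eqref{bern} gives
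\begin{equation}\label{atom2}
\|\nabla^lg_k\|_{L^q}\lesssim2^{kl}\mu_k^{-d/q}c_k,\qquad q\in\{p,2\},\quad k\in\Z.
\end{equation}
For $k\leq J$ this is \eqref{atom}, so the claim holds.

Now $\mu_j^s\leq\mu_k^s\max\{1,2^{j-k}\}$. Using \eqref{atom} with $l=0$ for $j\leq k$ and with $l=d+2$ for $j>k$, we obtain
\[
\sum_{j\in\Z}\mu_j^s2^{\frac{jd}q}\|\dD_jg_k\|_{L^q}\lesssim\mu_k^sc_k\Big(\sum_{j\leq k}2^{(j-k)\frac dq}+\sum_{j>k}2^{k-j}\Big)\lesssim\mu_k^sc_k.
\]
The only part of \eqref{piece} not yet covered is the $L^p$ part for $k>J$. In that case $\mu_k=2^J$, and \eqref{atom2} with $l=0$ gives
\[
\sum_{j\leq J}\mu_j^s2^{\frac{jd}p}\|\dD_jg_k\|_{L^p}\lesssim\mu_k^sc_k\sum_{j\leq J}2^{(j-J)\frac dp}\lesssim\mu_k^sc_k.\qedhere
\]
\end{proof}

\end{document}
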